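# An optimal approximation ratio for k-connected m-dominating sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum weight $k$-connected $m$-dominating set problem with $m\ge k$, where $k$ and $m$ are part of the input. For general graphs we give an $O(\log n)$-approximation. This improves Nutov's ratio $O(k\log n)$ and is optimal up to a constant factor unless P = NP. For unit disk graphs we obtain ratio $O(\log k)$ for arbitrary weights and an absolute constant for unit weights. For $m=k$ the previous ratios in these two cases were $O(k^{2/3}\log^2k)$ and $O(\sqrt k\log^2 k)$.

## 1. Introduction

Let $G=(V,E)$ be a simple graph on $n$ vertices with weights $w_v\ge0$. A graph is *$k$-connected* if it has more than $k$ vertices and stays connected after deleting any set of fewer than $k$ vertices. A set $S\subseteq V$ is *$m$-dominating* if every vertex outside $S$ has at least $m$ neighbors in $S$. The problem **$(k,m)$-CDS** asks for a minimum weight $m$-dominating set $S$ such that $G[S]$ is $k$-connected.

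Throughout, $1\le k\le m\le n$ and the instance is feasible, so $G$ is $k$-connected. We write opt for the optimum. A *unit disk graph* is given by points in the plane, adjacent when their distance is at most 1. Logarithms inside $O(\cdot)$ are taken to be at least 1.

### Previous and new results

For unit disk graphs, constant ratios for fixed $k$ were obtained by Fukunaga [9] and by Shi, Zhang, Mo and Du [20]. Nutov [17] obtained $O(k\log k)$ for unit disk graphs and $O(k^2\log n)$ for general graphs. Zhang et al. [22] obtained $O(k\log n)$ for general graphs with unit weights. To our knowledge, the best ratios for general $k$ are those of Nutov [18], shown below.

| Setting | Nutov [18] | This paper |
|---|---|---|
| General graphs | $O(k\log n)$ | $O(\log n)$ |
| Unit disk graphs | $\min\{\frac{m^2}{(m-k+1)^2},k^{2/3}\}\cdot O(\log^2k)$ | $O(\log k)$ |
| Unit disk graphs, unit weights | $\min\{\frac{m}{m-k+1},\sqrt k\}\cdot O(\log^2k)$ | $O(1)$ |

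The table quotes the journal version of [18]. The preliminary versions state $m/(m-k)$ as the first term in the second row, and we improve that bound too. Belgi and Nutov [2] recently gave a constant ratio for $k$-connected spanning subgraphs with *edge* costs. The node-weighted problem studied here is different, and it contains Set Cover.

**Theorem 1.** *For $m\ge k$, $(k,m)$-CDS admits the following ratios in polynomial time, with implied constants independent of $k$ and $m$:*

*(a) $O(\log n)$ in general graphs;*

*(b) $O(\log k)$ in unit disk graphs;*

*(c) $O(1)$ in unit disk graphs with unit weights.*

*For every fixed $m\ge k\ge 1$, part (a) is optimal up to a constant factor unless P = NP.*

We also improve the Subset $k$-Connectivity theorem that underlies [18].

**Theorem 2.** *Let $T$ be a $k$-dominating set of at least two terminals, all of weight zero. The problem of finding a minimum weight subgraph with $k$ internally disjoint paths between every two terminals admits ratio $O(\log|T|)$ in general graphs and $O(\log k)$ in unit disk graphs.*

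### Method and credits

Raising the connectivity one unit at a time, with a logarithmic loss at each step, would give $O(\log k\cdot\log n)$. We turn this product into a sum by working on many deficiency levels at once. Vertices carry labels that bound the deficiencies of the sets containing them, and we repeatedly halve an exponential potential of these labels. Two ingredients make this possible.

- A covering lemma (Lemma 6) makes progress on all relevant levels for a constant multiple of the cost of one fractional cover.
- In each round we buy the cheapest unused vertex and use it as a root. This replaces the costly reductions from unrooted to rooted connectivity.

We build on several known ideas. Cores and halo families come from [15, 6]. The primal–dual method with reverse deletion for intersecting families is due to Frank [8], and dual budgets come from prize-collecting algorithms [12]. Separating the cost inside a halo from the cost of shared exits is in the spirit of [14, 16, 3]. The harmonic sum over deficiencies goes back to [11]. Section 5 first covers local sets in areas of bounded overlap, a strategy also used in [2]. Section 6 uses a crown argument as in [4].

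### Results used without proof

- **(F1)** For a submodular function, the smallest and largest minimizers over $\{X:A\subseteq X\subseteq B\}$ can be found in polynomial time. A linear program with a polynomial separation oracle can be solved in polynomial time [13].
- **(F2)** Minimum weight $m$-dominating set admits ratio $O(\log n)$, by the greedy algorithm for submodular cover [21]; see also [7].
- **(F3)** Given weighted disks and points with demands, one can approximate within $O(1)$ the minimum weight of a subset of the disks that covers each point at least as often as its demand [1].
- **(F4)** Minimum weight $m$-dominating set in unit disk graphs admits ratio $O(1)$, independently of $m$ [9, Section 5.1].

Our algorithms are deterministic, apart from any randomization inside (F3) and (F4).

## 2. Hitting all separators

For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. Put $N[X]=X\cup N(X)$ and $X^*=V\setminus N[X]$, and let
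$$\mathcal X=\{X\subseteq V: X\ne\emptyset,\ X^*\ne\emptyset\}.$$
If $X\in\mathcal X$, then $X^*\in\mathcal X$ and $N(X^*)\subseteq N(X)$. The *deficiency* of $X$ with respect to $S\subseteq V$ is
$$p_S(X)=k-|N(X)\cap S|.$$
We call $X$ *$S$-deficient* if $p_S(X)>0$. For any vector $x\ge0$, the function $x(N(X))=x(N[X])-x(X)$ is submodular in $X$. Hence $p_S$ is supermodular.

The following facts are standard (cf. [9, 18]).

**Lemma 3.**

1. *If $T$ is $k$-dominating, every nonempty $T$-deficient set meets $T$.*
2. *If $O$ is feasible for $(k,m)$-CDS, or is the vertex set of a feasible solution in Theorem 2, then no member of $\mathcal X$ is $O$-deficient.*
3. *If $|S|>k$ and no member of $\mathcal X$ is $S$-deficient, then $G[S]$ is $k$-connected.*

*Proof.* (1) If $X\cap T=\emptyset$, any vertex of $X$ has $k$ neighbors in $N(X)\cap T$.

(2) For $(k,m)$-CDS put $T=O$. If $X\in\mathcal X$ is $O$-deficient, then $X$ and $X^*$ are both $T$-deficient, so both meet $T$. Thus $N(X)\cap O$, which has fewer than $k$ vertices, separates two vertices of $T$ in $G[O]$. This is impossible.

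(3) Suppose $G[S]-K$ is disconnected and $|K|<k$. The vertex set of one of its components is then an $S$-deficient member of $\mathcal X$. ∎

By Lemma 3, the program
$$\min\{\,w\cdot x:\ x\in[0,1]^V,\ \ x(N(X))\ge k\ \text{ for all }X\in\mathcal X\,\}\tag{LP}$$
has value at most opt. It is solvable by (F1): for each nonadjacent pair $a,b$, minimize $x(N(X))$ over $\{a\}\subseteq X\subseteq V\setminus N[b]$. The same procedure computes the maximum deficiency.

Whenever $x\in[0,1]^V$ and $x(N(X))\ge k$, every $S\subseteq V$ satisfies
$$x(N(X)\setminus S)\ge p_S(X).\tag{1}$$

## 3. Covering graded families

In this section $S$ is fixed, and $\Gamma(X)=N(X)\setminus S$. A set $P\subseteq V\setminus S$ *covers* $X$ if it meets $\Gamma(X)$. A *fractional cover* of a family $\mathcal F$ is a vector $z\ge0$ on $V\setminus S$ with $z(\Gamma(X))\ge1$ for all $X\in\mathcal F$.

### 3.1 Levels, cores and halos

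A family $\mathcal F$ of nonempty sets is *intersecting* if $X\cap Y$ and $X\cup Y$ belong to $\mathcal F$ whenever $X,Y\in\mathcal F$ intersect. It is *graded* if, in addition, its members have *levels* $\lambda(X)\in\{1,\dots,k\}$ such that
$$\lambda(X\cap Y)=\min\{\lambda(X),\lambda(Y)\},\qquad \lambda(X\cup Y)=\max\{\lambda(X),\lambda(Y)\}$$
whenever $X,Y\in\mathcal F$ intersect.

A *core of level $j$* is an inclusion-minimal set among the members of level $j$. A member of level $j$ that meets such a core contains it. In particular, distinct cores of the same level are disjoint. The *mass* of $\mathcal F$ is
$$\mu(\mathcal F)=\sum_{C\text{ core}}8^{\lambda(C)}.$$

Let $\mathcal F^P$ consist of the members not covered by $P$. It is again graded, because $N(X\cap Y)$ and $N(X\cup Y)$ are contained in $N(X)\cup N(Y)$.

The *halo family* $\mathcal H_C$ of a core $C$ consists of the members of level $\lambda(C)$ that contain $C$ and no other core of that level.

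**Lemma 4.** *Suppose $X\in\mathcal H_C$ and $Y\in\mathcal H_D$ intersect, and $\lambda(C)\le\lambda(D)$. Then $X\cap Y\in\mathcal H_C$ and $X\cup Y\in\mathcal H_D$. If $\lambda(C)=\lambda(D)$, then $C=D$.*

*Proof.* The set $X\cap Y$ has level $\lambda(C)$, so it contains a core of that level. The only such core in $X$ is $C$. Thus $X\cap Y\in\mathcal H_C$. If the levels are equal, $C\subseteq Y$ forces $C=D$.

The set $X\cup Y$ has level $\lambda(D)$. Suppose it contains a core $D'\ne D$ of this level. Then $D'$ is disjoint from $Y$, so $D'\subseteq X$ and $\lambda(D')=\lambda(D'\cap X)\le\lambda(C)$. The levels are therefore equal, which gives $D'=C=D$, a contradiction. ∎

Thus $\mathcal H_C$ is closed under union and intersection. Let $H_C$ be its largest member. For distinct cores with $\lambda(C)\le\lambda(D)$, Lemma 4 gives
$$H_C\cap H_D\ne\emptyset\quad\Longrightarrow\quad \lambda(C)<\lambda(D)\ \text{ and }\ H_C\subseteq H_D.\tag{2}$$

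### 3.2 Arcs and reverse deletion

An *arc* is an ordered pair $(u,t)$ with $ut\in E$ and $u\notin S$. It has tail $u$, head $t$ and cost $w_u$. It *enters* $X$ if $t\in X$ and $u\notin X$; in that case its tail covers $X$. An arc entering $X\cap Y$ or $X\cup Y$ enters $X$ or $Y$.

A list of arcs *covers* a family if every member is entered by some arc in the list. Repeated entries are treated as distinct arcs. *Reverse deletion* scans the list backwards and deletes an arc whenever the remaining arcs still cover the family.

**Lemma 5.** *Let $\mathcal G$ be closed under unions of intersecting members. Apply reverse deletion to a list $e_1,\dots,e_s$ covering $\mathcal G$. Let $X\subseteq V$ and $i\ge0$ be such that every member of $\mathcal G$ that meets $X$ and is entered by none of $e_1,\dots,e_i$ contains $X$. Then at most one retained arc among $e_{i+1},\dots,e_s$ enters $X$.*

*Proof.* Suppose $e$ and $f$ are two such arcs. When $e$ was examined, some $W_e\in\mathcal G$ was entered by $e$ and by no other arc then present. The arcs then present included $e_1,\dots,e_i$ and all arcs finally retained. The head of $e$ lies in $X\cap W_e$, so $X\subseteq W_e$. Define $W_f\supseteq X$ in the same way.

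The head of $f$ lies in $W_e$, but $f$ does not enter $W_e$. So the tail of $f$ lies in $W_e$. Likewise, the tail of $e$ lies in $W_f$. Hence neither $e$ nor $f$ enters $W_e\cup W_f\in\mathcal G$. No other retained arc enters this union, since none enters $W_e$ or $W_f$. This is a contradiction. ∎

**Computation.** In each of our applications, the members of level $j$ are the nonempty subsets $X$ of a known set $U_j$ with $p_S(X)=j$. Moreover, $p_S\le j$ on all nonempty subsets of $U_j$. So (F1) finds the smallest and largest members of level $j$ between given sets $\emptyset\ne A\subseteq B$, or shows that there are none. This yields all cores and all sets $H_C$.

To find the smallest such member that is not entered by a given list, repeatedly add the tail of an entering arc to $A$ and recompute. This also tests whether a list covers a halo family or a whole level. All operations below are therefore polynomial.

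### 3.3 The covering lemma

**Lemma 6.** *Let $\mathcal F\ne\emptyset$ be graded. Suppose we are given $\tau>0$ such that $\mathcal F$ has a fractional cover $z$ with $w\cdot z\le\tau$. Then one can find in polynomial time a set $P\subseteq V\setminus S$ with*
$$w(P)\le19\tau\qquad\text{and}\qquad \mu(\mathcal F^P)\le\tfrac{11}{12}\,\mu(\mathcal F).$$

*Proof.* Give each core $C$ the budget
$$b_C=6\tau\cdot 8^{\lambda(C)}/\mu(\mathcal F).$$
The budgets sum to $6\tau$. We will cover the halo families of a set of cores whose total budget is at least $\tau$.

**Phase 1: growth inside the halos.** Process the cores one at a time, in nondecreasing order of level. Maintain a single list of arcs, initially empty, and numbers $y_X$, initially zero, for the members of the halo families. The *load* of an arc $(u,t)$ is
$$\sum_{C:\,u\in H_C}\ \ \sum_{X\in\mathcal H_C:\ (u,t)\text{ enters }X}y_X.$$

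While $C$ is processed, the *current set* $X$ is the smallest member of $\mathcal H_C$ entered by no listed arc. Until $\sum_{Y\in\mathcal H_C}y_Y=b_C$, apply the first of the following rules that is applicable.

- **(R1)** Suppose an arc $(u,t)$ with $u\in H_C$ enters $X$, and some earlier core $D$ satisfies
$$u\in H_D,\qquad X\cap H_D=\emptyset,\qquad w_u\le b_D.$$
Append the arc and call it a *shortcut*. Charge it to the core $D$ of highest level that satisfies these conditions.
- **(R2)** Suppose an arc $(u,t)$ with $u\in H_C$ enters $X$ and has load $w_u$. Append it and call it *paid*.
- **(R3)** Increase $y_X$ until (R2) applies or the budget of $C$ is exhausted.

The current set always exists. Indeed, an arc listed for $C$ or for an earlier core $D$ has both ends in $H_C$ or in $H_D$, respectively. By (2) it does not enter $H_C$.

Each appended arc strictly enlarges the current set, so each core takes $O(n)$ steps. No load ever exceeds the cost of its arc. Let $X_C$ be the last current set for $C$.

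We will use the following property.

> **(∗)** Let $X$ be the current set at some moment. Let $Y$ be a member of a halo family with $\lambda(Y)\ge\lambda(X)$. If $Y$ meets $X$ and is entered by no arc listed so far, then $X\subseteq Y$.

To see this, note that by Lemma 4 the set $X\cap Y$ is in the same halo family as $X$. No listed arc enters it, so it equals $X$ by minimality. In particular, two current sets from any two moments are disjoint or nested.

**Claim A.** *The shortcuts cost at most $6\tau$ in total.*

It suffices to show that each core is charged at most once. Suppose $D$ is charged for a shortcut with tail $u$ while $C$ is processed. By (2), $H_D\subseteq H_C$ and $\lambda(D)<\lambda(C)$. All subsequent current sets for $C$ contain $u\in H_D$. So $D$ is not charged again while $C$ is processed, and $X_C$ meets $H_D$.

Suppose $D$ is charged again while a later core is processed, with current set $X'$ and tail $u'$. Then $X'\cap H_D=\emptyset$. If $X'$ met $H_C$, then $X'\cap H_C$ would belong to $\mathcal H_C$ by Lemma 4. It would be entered by no arc listed up to the end of the processing of $C$. It would therefore contain $X_C$ and meet $H_D$, which is impossible.

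Thus $X'\cap H_C=\emptyset$. Also $u'\in H_D\subseteq H_C$ and $w_{u'}\le b_D\le b_C$. So $C$ satisfies the conditions of (R1) and has higher level than $D$. This contradicts the choice of $D$ and proves Claim A.

**Claim B.** *Every $u\notin S$ satisfies*
$$\sum_{C:\,u\in H_C}\ \ \sum_{X\in\mathcal H_C:\,u\in\Gamma(X)}y_X\le3w_u.$$

By (2), the cores $C$ with $u\in H_C$ have distinct levels. Those with $b_C<w_u$ therefore contribute at most $w_u(1+\frac18+\frac1{64}+\cdots)\le2w_u$.

Consider the remaining cores with $u\in H_C$, if there are any, and let $D$ be the one of lowest level. Let $X\in\mathcal H_C$ give a positive term for one of these cores. We show that $D\subseteq X$. This is clear if $C=D$. Otherwise $D$ is earlier than $C$, and (R1) did not apply when $y_X$ was raised. So $X$ meets $H_D$, and Lemma 4 gives $D\subseteq X$.

These sets $X$ thus pairwise intersect, and by (∗) they form a chain. Choose a neighbor $t$ of $u$ in the smallest one. The arc $(u,t)$ enters all of them, so their total contribution is at most its load, which is at most $w_u$. This proves Claim B.

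**Phase 2: choosing exits.** Define
$$\mathrm{Ex}_C=\{u\in\Gamma(X_C)\setminus H_C:\ w_u\le6\tau\},\qquad \zeta_C=\min\{1,z(\mathrm{Ex}_C)\}.$$
The vertices of weight above $6\tau$ have total $z$-value at most $1/6$. If $X\in\mathcal H_C$ and $y_X>0$, then $X\subseteq X_C\subseteq H_C$, so $\Gamma(X)\setminus H_C\subseteq\Gamma(X_C)$. Hence
$$z(\Gamma(X)\cap H_C)+\zeta_C\ge5/6.$$
Multiply by $y_X$ and sum over all $C$ and $X$. By Claim B, the first terms sum to at most $3\,w\cdot z\le3\tau$. The right sides sum to $5\tau$. Therefore
$$\sum_C b_C\,\zeta_C\ge2\tau.\tag{3}$$

Start with $P_0=\emptyset$, and call $C$ *served* if $P_0$ meets $\mathrm{Ex}_C$. As long as the served cores have total budget below $\tau$, inequality (3) gives
$$\sum_u z_u\sum_{C\text{ unserved}:\ u\in \mathrm{Ex}_C}b_C\ >\ \tau\ \ge\ \sum_u z_uw_u.$$
So some vertex $u$ would newly serve cores of total budget greater than $w_u$. Add such a vertex to $P_0$.

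When this process stops, the served budget is at least $\tau$. The vertices added before the last one weigh at most $\tau$ in total, and the last one weighs at most $6\tau$. So $w(P_0)\le7\tau$.

**Phase 3: pruning.** For each served core $C$, choose an *exit arc* $(u,t)$ with $u\in P_0\cap\mathrm{Ex}_C$ and $t\in X_C$. Insert it into the list at the point where the processing of $C$ ended.

The list up to and including this arc covers $\mathcal H_C$. Indeed, a member of $\mathcal H_C$ not entered by the preceding arcs contains $X_C$ and is contained in $H_C$, so the exit arc enters it.

Let $\mathcal G$ be the union of the halo families of the served cores. By Lemma 4 it is closed under unions of intersecting members. Apply reverse deletion to the list with respect to $\mathcal G$.

Consider any $X\in\mathcal H_C$ with $y_X>0$, where $C$ need not be served. Take the prefix of the list consisting of the arcs listed before $y_X$ was raised, together with the exit arcs of earlier cores. This prefix covers the halo families of all earlier served cores. So every member of $\mathcal G$ that it does not enter has level at least $\lambda(C)$. By (∗), the hypothesis of Lemma 5 holds for $X$ and this prefix.

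No paid arc of the prefix enters $X$. Hence at most one retained paid arc enters $X$. The cost of a paid arc is at most the sum of $y_X$ over the sets it enters. So the retained paid arcs cost at most $\sum_Xy_X=6\tau$ in total.

Let $P$ consist of $P_0$ and the tails of all retained arcs. Then $P$ covers $\mathcal G$, and
$$w(P)\le7\tau+6\tau+6\tau=19\tau.$$

**The new mass.** The level-$j$ cores of $\mathcal F^P$ are disjoint. Each contains an unserved level-$j$ core of $\mathcal F$, or at least two served ones. Their number is therefore at most the number of unserved level-$j$ cores plus half the number of served ones. The served cores carry at least $1/6$ of the mass, so $\mu(\mathcal F^P)\le(1-\frac1{12})\mu(\mathcal F)$. ∎

## 4. General graphs

The following rounding theorem includes a local version, which we need in Section 5.

**Theorem 7.** *Let $\mathcal Y$ be either $\mathcal X$ (the global case) or the family of all nonempty subsets of a given set $U$ (the local case). Suppose we are given:*

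- *a vector $x\in[0,1]^V$ with $x(N(X))\ge k$ for all $X\in\mathcal Y$;*
- *sets $S_0,L\subseteq V$ such that $L$ meets every $S_0$-deficient member of $\mathcal Y$.*

*Then one can find in polynomial time a set $S\supseteq S_0$ such that no member of $\mathcal Y$ is $S$-deficient and*
$$w(S\setminus S_0)=O(\log(k+|L|))\cdot (w\cdot x).$$

*Proof.* If $w\cdot x=0$, add the support of $x$ to $S_0$. So assume $w\cdot x>0$.

We maintain a set $S$ and labels $h:V\to\{0,\dots,k\}$. Write $h(X)=\max_{v\in X}h(v)$. The invariant is
$$p_S(X)\le h(X)\qquad\text{for all }X\in\mathcal Y.\tag{4}$$
Initially $S=S_0$, and $h$ equals $k$ on $L$ and $0$ elsewhere. The potential is
$$\Psi(h)=\sum_{v:\,h(v)\ge1}8^{h(v)}.$$

While some member of $\mathcal Y$ is deficient, perform the following round.

1. Let $d=\max_{X\in\mathcal Y}p_S(X)$, and lower every label above $d$ to $d$. This preserves (4). Let $\Psi$ be the resulting potential. Let $r$ be the least integer such that the labels in $\{1,\dots,r\}$ contribute more than $\Psi/16$. Then $1\le r\le d$.
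2. In the global case, add a cheapest vertex $g\in V\setminus S$ to $S$, and put $U=V\setminus N[g]$.
3. Call a nonempty set $X\subseteq U$ *tight* if $p_S(X)=h(X)\ge r$, and give it level $h(X)$. Apply Lemma 6 to the tight family with $\tau=(w\cdot x)/r$, and add the resulting set to $S$. Do this 34 times, stopping early if no tight set remains.
4. In each core $C$ of the remaining tight family, *protect* one vertex with label $h(C)$. Decrease by one every unprotected label that is at least $r$.
5. In the global case, raise the label of $g$ to the largest current label.

**Step 3 is well defined.** Every nonempty subset of $U$ belongs to $\mathcal Y$. Let $X,Y$ be intersecting tight sets with $h(X)\le h(Y)$. By (4),
$$p_S(X\cap Y)\le h(X\cap Y)\le h(X),\qquad p_S(X\cup Y)\le h(X\cup Y)=h(Y).$$
Supermodularity forces equality throughout. So the tight family is graded. In the notation of Section 3.2, $U_j=\{v\in U:h(v)\le j\}$.

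By (1), the restriction of $x/r$ to $V\setminus S$ is a fractional cover. By (4), adding $P$ to $S$ changes the tight family $\mathcal F$ to exactly $\mathcal F^P$.

**The invariant is preserved.** Let $h$ denote the labels after step 1. Let $h'$ and $p'$ denote the labels and deficiencies at the end of the round. Note that $h'\ge h-1$.

First let $X\subseteq U$. There are three cases.

- If $h(X)<r$, no label in $X$ decreases.
- If $h(X)\ge r$ and $X$ is not tight after step 3, then $p'(X)\le h(X)-1\le h'(X)$.
- If $X$ is tight after step 3, it contains a core of level $h(X)$, and hence a protected vertex with that label.

This settles the local case. In the global case, a set $X\not\subseteq U$ has $g\in N(X)$ or $g\in X$.

- If $g\in N(X)$, step 2 lowered its deficiency, so $p'(X)\le h(X)-1\le h'(X)$.
- If $g\in X$, then $\emptyset\ne X^*\subseteq U$. By the cases above and step 5,
$$p'(X)\le p'(X^*)\le h'(X^*)\le h'(g)\le h'(X).$$

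**The potential halves.** Tight cores of level $j$ are disjoint, and each contains a vertex with label $j$. So the mass at the start of step 3 is at most $\Psi$. At its end the mass is at most $(11/12)^{34}\Psi<\Psi/16$.

After step 4, the labels that were below $r$ contribute at most $\Psi/16$. The protected labels contribute at most $\Psi/16$, and the decreased labels at most $\Psi/8$. The total is at most $\Psi/4$. Step 5 at most doubles it, so $\Psi(h')\le\Psi/2$.

**The cost.** By (1), $x(V\setminus S)\ge d\ge r$ before step 2. So $g$ exists and $w_g\le(w\cdot x)/r$. A round therefore costs at most $(1+34\cdot19)(w\cdot x)/r$. It remains to bound the sum of $1/r$ over the rounds.

We may assume $L\neq\emptyset$. Put $q=k+|L|$. The initial potential is $|L|\,8^k$, and $\Psi\ge8$ in every round. So there are at most $3k+\log_2|L|\le3q$ rounds. Each round creates at most one new positive label, so there are never more than $|L|+3k+\log_2|L|\le 3q$ positive labels.

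In the $i$-th round from the end we have $\Psi\ge2^i$. The definition of $r$ gives $\Psi/16<3q\cdot8^r$, so in that round
$$r>\tfrac13\big(i-\log_2(48q)\big).$$
Thus $r\ge i/6$ when $i\ge2\log_2(48q)$, and $r\ge1$ always. Hence
$$\sum_{\text{rounds}}\frac1r\le2\log_2(48q)+\sum_{i=1}^{3q}\frac6i=O(\log q).\qquad∎$$

**Proof of Theorem 1(a).** Let $S_0$ consist of the $m$-dominating set from (F2) and the $k+1$ cheapest vertices. The latter weigh at most opt in total. Apply the global case of Theorem 7 with $L=V$ and an optimal solution $x$ of (LP). The resulting set has weight $O(\log n)\cdot\mathrm{opt}$. It is $m$-dominating because it contains $S_0$, and it induces a $k$-connected graph by Lemma 3. ∎

**Optimality.** We use the standard reduction from Set Cover. Form a clique consisting of $m+1$ vertices of weight zero and one vertex of weight one for each set. For each element, add a vertex of weight one. Join it to the sets containing the element and to $m-1$ of the zero-weight vertices.

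A set cover together with the zero-weight vertices is a feasible solution. Conversely, a feasible solution contains, for each element, either that element or a set containing it. So it yields a set cover of size at most its weight. The $\Omega(\log n)$ hardness of Set Cover [19, 5] therefore carries over. ∎

## 5. Weighted unit disk graphs

Partition the plane into half-open grid squares of side $1/2$. A *cell* is the set of vertices in one square, provided it is nonempty. Each cell $Q$ is a clique of diameter less than 1, and $N[Q]$ meets at most 25 cells. All distances in this section are Euclidean.

**Proposition 8.** *Let $G$ be a unit disk graph, let $S_0$ be $k$-dominating, and let $x$ be feasible for (LP). One can find in polynomial time a set $S\supseteq S_0$ such that no member of $\mathcal X$ is $S$-deficient and $w(S\setminus S_0)=O(\log k)\cdot(w\cdot x)$.*

The proof has a local stage and a global stage.

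### 5.1 The local stage

In each cell $Q$, mark $\min\{k,|Q\cap S_0|\}$ vertices of $S_0$. We claim that every nonempty $S_0$-deficient set $X$ contains a marked vertex. By Lemma 3, $X$ contains some $t\in S_0$. If $t$ is unmarked, it is adjacent to $k$ marked vertices in its cell. They cannot all lie in $N(X)$, so one lies in $X$.

For a cell $Q$, let $U_Q$ be the set of vertices within distance 150 of some vertex of $Q$. It contains $O(k)$ marked vertices.

If $N[U_Q]=V$ for some $Q$, the whole graph has $O(1)$ cells. Then the global case of Theorem 7, with $L$ the set of marked vertices, proves the proposition.

Otherwise every nonempty subset of every $U_Q$ belongs to $\mathcal X$. For each $Q$, apply the local case of Theorem 7 to $U_Q$ and $S_0$. Take $L$ to be the marked vertices in $U_Q$, and replace $x$ by zero outside $N[U_Q]$. Let $S_1$ be the union of the outputs. Each vertex lies in $O(1)$ of the sets $N[U_Q]$, so
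$$w(S_1\setminus S_0)=O(\log k)\cdot(w\cdot x).$$

Now no nonempty $S_1$-deficient set lies within distance 150 of one of its own vertices. Applied to singletons, this shows that every vertex has at least $k$ neighbors in $S_1$.

**Lemma 9.** *There is an absolute constant $c$ such that no vertex $u$ lies in $N(X)$ for more than $c$ pairwise disjoint $S_1$-deficient sets $X$.*

*Proof.* Let $X$ be $S_1$-deficient, and let $t\in X$ be a neighbor of $u$. The component of $G[X]$ containing $t$ is also deficient, since its neighborhood is contained in $N(X)$. So it contains a path from $t$ to a vertex at distance more than 150 from $t$.

On this path choose vertices $a_0,\dots,a_{25}$ such that the distance from $t$ to $a_i$ lies in $[6i,6i+1]$. The 26 disks of radius 2 around these vertices are disjoint. One of them, centered at $a$ say, contains fewer than $k/26$ vertices of $N(X)\cap S_1$.

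The vertex $a$ therefore has more than $25k/26$ neighbors in $X\cap S_1$. More than $k/26$ of them lie in a single cell $Q$. This cell is contained in the disk around $a$. Since $Q$ is a clique meeting $X$, we have $Q\setminus X\subseteq N(X)$. Hence $|(Q\cap S_1)\setminus X|<k/26$.

So $X$ contains a strict majority of $Q\cap S_1$ for some cell $Q$ within distance 154 of $u$. Disjoint sets cannot both do this for the same cell, and there are $O(1)$ such cells. ∎

### 5.2 The global stage

We use the notation of Section 3.

**Lemma 10.** *Let $\mathcal F$ be an intersecting family with a fractional cover $z$. Suppose no vertex lies in $\Gamma(X)$ for more than $c$ pairwise disjoint members $X$. Then one can find in polynomial time a cover of $\mathcal F$ of weight at most $c\,(w\cdot z)$.*

*Proof.* Start with $y=0$ and an empty list. Here the load of an arc is the sum of $y_X$ over all sets it enters. While some member is entered by no listed arc, choose a minimal such member $X$. Raise $y_X$ until some arc entering $X$ has load equal to its cost, and append that arc. At the end, apply reverse deletion.

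When $X$ is chosen, every member that meets $X$ and is not yet entered contains $X$, by minimality. So any two chosen sets are disjoint or nested. Also, by Lemma 5, at most one retained arc enters each chosen set. The tails of the retained arcs therefore form a cover of weight at most $\sum_Xy_X$.

Fix $u\notin S$, and consider the chosen sets $X$ with $u\in\Gamma(X)$. The minimal ones among them are disjoint, so there are at most $c$ of these. Choose a neighbor $t$ of $u$ in each minimal one. Every set under consideration is entered by one of the arcs $(u,t)$, and each of these arcs has load at most $w_u$. Hence
$$\sum_Xy_X\le\sum_uz_u\sum_{X:\,u\in\Gamma(X)}y_X\le c\,(w\cdot z).\qquad∎$$

To finish the proof of Proposition 8, start with $S=S_1$. While the maximum deficiency $d$ on $\mathcal X$ is positive, do the following.

Add to $S$ a cheapest vertex $g\notin S$. By (1), $w_g\le(w\cdot x)/d$. The family
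$$\{X:\ \emptyset\ne X\subseteq V\setminus N[g],\ \ p_S(X)=d\}$$
is intersecting by supermodularity, and $x/d$ covers it fractionally. Its members are $S_1$-deficient. By Lemmas 9 and 10 we can cover it at cost at most $c\,(w\cdot x)/d$. Add this cover to $S$.

Every $X\in\mathcal X$ now has deficiency below $d$:

- If $g\notin N[X]$, this follows from the cover.
- If $g\in N(X)$, it follows from the purchase of $g$.
- If $g\in X$, then $p_S(X)\le p_S(X^*)$ and $g\notin N[X^*]$.

The global stage therefore costs at most $(c+1)(w\cdot x)\sum_{d=1}^k1/d$. This proves Proposition 8. ∎

**Proof of Theorem 1(b).** Let $S_0$ consist of the $m$-dominating set from (F4) and the $k+1$ cheapest vertices. Apply Proposition 8 to an optimal solution of (LP), and then Lemma 3. ∎

**Proof of Theorem 2.** Every feasible solution has at least $k+1$ vertices, and $|T|\ge k$. Let $S_0$ consist of $T$ and the $k+1$ cheapest vertices. By Lemma 3, (LP) is a relaxation and $T$ meets every $S_0$-deficient member of $\mathcal X$. Apply Theorem 7 with $L=T$ in general graphs, and Proposition 8 in unit disk graphs. The output induces a $k$-connected graph containing $T$. ∎

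## 6. Unit disk graphs with unit weights

We prove Theorem 1(c), using the cells of Section 5. Let $O$ be an optimal solution.

**Construction.** Let $S_0$ be the union of the following sets.

1. Any $k+1$ vertices, and any $\min\{m,|Q|\}$ vertices from each cell $Q$.
2. A set $D$ of size $O(\mathrm{opt})$ with $|N[v]\cap D|\ge k$ for every $v\in V$. The set $O$ satisfies these constraints, so (F3) provides such a set.
3. For each pair of distinct cells $Q,Q'$, the endpoints of a matching $M_{QQ'}$ between them. Build this matching greedily until it is maximal or has $k$ edges.

For each cell $Q$, put $R_Q=Q\setminus S_0$. Take a maximum matching $M_Q$ in the bipartite graph of edges between $R_Q$ and $S_0\setminus Q$. The output $S$ consists of $S_0$ and the endpoints of all the matchings $M_Q$.

**Size and domination.** For every cell $Q$ we have $\min\{m,|Q|\}\le|O\cap N[Q]|$. Indeed, either $Q\subseteq O$, or some vertex of $Q$ has $m$ neighbors in $O$. Summing over the cells gives
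$$\sum_Q\min\{m,|Q|\}\le25\,\mathrm{opt}.$$
Item 3 takes at most $24\min\{k,|Q|\}$ vertices from $Q$. Thus $|S_0|=O(\mathrm{opt})$. Each vertex of $S_0$ appears in at most 24 of the matchings $M_Q$, so $|S|\le25|S_0|=O(\mathrm{opt})$. By item 1, $S$ is $m$-dominating.

**Connectivity.** Obtain $G'$ from $G$ by deleting all edges between $R_Q$ and $R_{Q'}$, for all pairs $Q\ne Q'$.

The graph $G'$ is $k$-connected. Indeed, if an edge $uv$ between $R_Q$ and $R_{Q'}$ was deleted, then $M_{QQ'}$ is not maximal, so it has $k$ edges. These give $k$ internally disjoint $uv$-paths in $G'$. So any set of fewer than $k$ vertices that disconnected $G'$ would also disconnect $G$.

We now remove the vertices outside $S$ one at a time. Suppose $S\subseteq W$, the graph $G'[W]$ is $k$-connected, and $v\in W\setminus S$. We show that $G'[W]-v$ is $k$-connected. It has more than $k$ vertices by item 1.

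Suppose it is not $k$-connected. Then $W\setminus\{v\}$ has a partition into $A,K,B$, where $A$ and $B$ are nonempty, $|K|<k$, and $G'$ has no edge between $A$ and $B$. Let $Q$ be the cell of $v$. Since $Q$ is a clique in $G'$, we may assume $A\cap Q=\emptyset$.

The vertex $v$ lies in $R_Q$ and is unmatched in $M_Q$. Let $Y$ be the set of vertices of $R_Q$ reachable from $v$ by $M_Q$-alternating paths in the bipartite graph, including $v$ itself. Let $Z$ be the set of neighbors of $Y$ in $S_0\setminus Q$. Since $M_Q$ is maximum, it matches $Z$ into $Y\setminus\{v\}$. By the definition of $G'$, every $G'$-neighbor of $Y$ outside $Q$ lies in $Z$.

Let $Y_A$ be the set of matching partners of $A\cap Z$. Each vertex of $Y_A$ lies in $S\cap Q$ and has a $G'$-neighbor in $A$. Hence $Y_A\subseteq K$. Define
$$K'=(K\setminus Y_A)\cup(A\cap Z).$$
Then $|K'|=|K|<k$. There are two cases.

- **$A\setminus Z\ne\emptyset$.** This set has no $G'$-neighbor in $B$ or in $Y$, and $Y$ contains $Y_A\cup\{v\}$. So $K'$ separates $A\setminus Z$ from $B$ in $G'[W]$. This contradicts the $k$-connectivity of $G'[W]$.
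- **$A\subseteq Z$.** Take $a\in A$, so that $a\in S_0$. All edges inside $S_0$ belong to $G'$, and $Y_A\cap S_0=\emptyset$. Hence $N[a]\cap S_0\subseteq(A\cup K)\cap S_0\subseteq K'$. This contradicts item 2.

It follows that $G'[S]$, and hence $G[S]$, is $k$-connected. This completes the proof of Theorem 1. ∎

## 7. Open questions

We do not know whether weighted unit disk graphs admit a ratio independent of $k$. Our results also do not address $m<k$, where Lemma 3(2) fails. We have made no attempt to optimize constants; for small $k$, specialized algorithms such as [10] give better ones.

## References

1. N. Bansal, K. Pruhs. Weighted geometric set multi-cover via quasi-uniform sampling. ESA 2012.
2. A. Belgi, Z. Nutov. Constant-factor approximations for minimum-cost $k$-connected spanning subgraphs. arXiv:2612.09940, 2026.
3. C.-H. Chan, B. Laekhanukit, H.-T. Wei, Y. Zhang. Polylogarithmic approximation algorithm for $k$-connected directed Steiner tree on quasi-bipartite graphs. APPROX 2020.
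4. B. Chor, M. Fellows, D. Juedes. Linear kernels in linear time, or how to save $k$ colors in $O(n^2)$ steps. WG 2004.
5. I. Dinur, D. Steurer. Analytical approach to parallel repetition. STOC 2014.
6. J. Fakcharoenphol, B. Laekhanukit. An $O(\log^2k)$-approximation algorithm for the $k$-vertex connected spanning subgraph problem. SIAM J. Comput., 2012.
7. K.-T. Foerster. Approximating fault-tolerant domination in general graphs. ANALCO 2013.
8. A. Frank. Kernel systems of directed graphs. Acta Sci. Math. (Szeged), 1979.
9. T. Fukunaga. Approximation algorithms for highly connected multi-dominating sets in unit disk graphs. Algorithmica, 2018; arXiv:1511.09156.
10. S. Guha, S. Khuller. Improved methods for approximating node weighted Steiner trees and connected dominating sets. Inform. and Comput., 1999.
11. M. Goemans, A. Goldberg, S. Plotkin, D. Shmoys, É. Tardos, D. Williamson. Improved approximation algorithms for network design problems. SODA 1994.
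12. M. Goemans, D. Williamson. A general approximation technique for constrained forest problems. SIAM J. Comput., 1995.
13. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
14. P. Klein, R. Ravi. A nearly best-possible approximation algorithm for node-weighted Steiner trees. J. Algorithms, 1995.
15. G. Kortsarz, Z. Nutov. Approximating $k$-node connected subgraphs via critical graphs. SIAM J. Comput., 2005.
16. Z. Nutov. Approximating minimum power covers of intersecting families and directed edge-connectivity problems. Theoret. Comput. Sci., 2010.
17. Z. Nutov. Improved approximation algorithms for $k$-connected $m$-dominating set problems. Inform. Process. Lett. 140:30–33, 2018.
18. Z. Nutov. Approximating $k$-connected $m$-dominating sets. Algorithmica, 2022. Preliminary versions: ESA 2020 and arXiv:1902.03548.
19. R. Raz, S. Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. STOC 1997.
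20. Y. Shi, Z. Zhang, Y. Mo, D.-Z. Du. Approximation algorithm for minimum weight fault-tolerant virtual backbone in unit disk graphs. IEEE/ACM Trans. Netw., 2017.
21. L. Wolsey. An analysis of the greedy algorithm for the submodular set covering problem. Combinatorica, 1982.
22. Z. Zhang, J. Zhou, S. Tang, X. Huang, D.-Z. Du. Computing minimum $k$-connected $m$-fold dominating set in general graphs. INFORMS J. Comput. 30(2):217–224, 2018.
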